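# Time-resolved Landau–Zener tunneling in arbitrary bases: jump time versus readout time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jump time of a Landau–Zener transition depends on the basis in which it is measured. We treat all bases at once by including the time that the measurement takes. In the two-state model, with gap $\Delta E$ and diabatic energies $\pm\alpha t$, we consider every readout that is applied in the same way at each instant of the sweep. For slow sweeps we find the exact exponential rate of the smallest possible error, and from it the shortest jump time at each readout duration. The minimum of readout time plus jump time is asymptotically the Keldysh time $\Delta E/2\alpha$. At every sweep rate it is comparable to $\max(\Delta E/2\alpha,\sqrt{\hbar/\alpha})$, and lattice pulses alone reach this scale. In particular, a superadiabatic basis cannot be read out within the duration of its own step.

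## I. Introduction

Landau–Zener (LZ) tunneling is the basic model of a transition at an avoided crossing [1]. Its final probability has long been known, but its duration has no agreed definition. Cold atoms in accelerated optical lattices make the question an experimental one, because the sweep can be stopped and the atoms counted at any moment [2].

Tayebirad *et al.* [3] did this with two protocols, one measuring in the diabatic basis and one in the adiabatic basis. They found different steps and different oscillations for the same evolution. They proposed a quantitative study of the tunneling time, and measurements in other bases, especially Berry's superadiabatic one.

Existing theory mostly treats one basis at a time. Diabatic and adiabatic transition times were computed in Refs. [4,5]. In the optimal superadiabatic basis the amplitude follows an error function of width $\sim\sqrt{\hbar/\alpha}$ [6], as proved in Ref. [7]. Arguments based on the response to perturbations suggest instead a time $\sim\Delta E/\alpha$ for slow sweeps and $\sim\sqrt{\hbar/\alpha}$ for fast ones [8,9].

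The closest earlier idea comes from pair creation, where a choice of basis has been identified with a way of switching off the field [10,11]. That measuring an energy takes time when the Hamiltonian is not fully known was shown in Ref. [12]. Quantum speed limits for the LZ system [13] concern the transfer of a known state at known detuning. To our knowledge, none of these works determines what the best measurement can resolve.

In this paper we optimize over the measurement. We obtain the exact trade-off between readout time and jump time for slow sweeps, and a basis-independent tunneling time for all sweeps. The time scales of Ref. [8] become a theorem, with a sharp constant in the slow limit. The results are analytical and concern the two-state model of a single crossing.

Section II defines readouts and jump times. Section III gives an exact form of the ideal step and constructs readouts. Section IV contains the results and their proofs, and Section V discusses their scope.

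## II. Transition probability and measurement time

### A. The two-state model in a tilted lattice

Near the edge of the Brillouin zone, a shallow lattice under a force $F$ couples two momentum classes with velocities $\pm v_{\rm rec}$. In terms of the Pauli matrices,

$$
H(t)=\alpha t\,\sigma_3+\tfrac12\Delta E\,\sigma_1,\qquad \alpha=v_{\rm rec}F. \tag{1}
$$

The adiabaticity parameter, the transition probability and the Keldysh time [14] are

$$
\gamma=\frac{4\hbar\alpha}{\Delta E^2},\qquad p=e^{-\pi/\gamma},\qquad T_{\rm K}=\frac{\Delta E}{2\alpha}.
$$

For a depth of $V_0$ recoil energies, $T_{\rm K}=V_0T_{\rm B}/16$, where $T_{\rm B}$ is the Bloch period.

In calculations we set $\hbar=\alpha=1$ and $g=\Delta E/2$. Then $H=t\sigma_3+g\sigma_1$, $\gamma=g^{-2}$ and $T_{\rm K}=g$.

Let $Q_{\rm in}(t)$ and $Q_{\rm out}(t)$ be the solutions of $\dot Q=-i[H,Q]$ that tend to the upper-level projector as $t\to-\infty$ and $t\to+\infty$, respectively. Put

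$$
Q(t)=\begin{cases}Q_{\rm in}(t),&t<0,\\ Q_{\rm out}(t),&t>0.\end{cases}
$$

For any state, a measurement of $Q(t)$ returns the initial upper-level population before the crossing and the final one after it. This is the ideal step. Its height in operator norm is $\|Q_{\rm out}-Q_{\rm in}\|=\sqrt p$.

### B. Readouts and jump times

A *readout of duration at most $T$* is defined as follows.

1. At time $t$ the sweep is interrupted. A finite-dimensional auxiliary system may be added in a fixed state $|0\rangle$.
2. The system evolves for a time at most $T$ under $t\,\sigma_3\otimes1+W(s)$. The control $W(s)$ is arbitrary and may contain instantaneous pulses, but it does not depend on $t$.
3. A fixed projector $M$ is measured, and its outcome is recorded as "upper level".

Any schedule of lattice depth, phase and acceleration is a choice of $W$. Independence of $t$ reflects the practice of Ref. [3], where one fixed sequence follows every stop time. It is also needed if the readout is to work for a range of quasimomenta, since an offset $\delta q$ shifts $t$ by $\delta q/F$. We relax this condition in Sec. IV C.

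If $U_t$ is the propagator of the readout, the measured operator is

$$
\Pi(t)=\langle0|U_t^\dagger MU_t|0\rangle,\qquad 0\le\Pi(t)\le1 .
$$

Gronwall's inequality gives $\|U_t\|\le e^{T|{\rm Im}\,t|}$ for complex $t$, and Duhamel's formula gives $\|\partial_tU_t\|\le T$ for real $t$. Hence $\Pi$ extends to an entire function with

$$
\|\Pi(t)\|\le e^{2T|{\rm Im}\,t|},\qquad \|\dot\Pi(t)\|\le T\quad(t\text{ real}). \tag{2}
$$

The second bound uses $\|M-\frac12\|\le\frac12$. We write $m_j={\rm Tr}\,\sigma_j\Pi$, so that $|\mathbf m|\le1$ on the real axis.

We call a readout *projective* if it has no auxiliary system and $M$ has rank one. It then measures in an orthonormal basis. An atom that started in the lower level has measured transition probability

$$
P(t)=\|\Pi(t)-Q_{\rm in}(t)\|^2, \tag{3}
$$

and survival probability $1-P(t)$.

For $0<a<L<\infty$, define the best error outside a window of length $\tau=2a$:

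$$
\mathcal E(T,a,L)=\inf_{\rm readouts}\ \sup_{a\le|t|\le L}\|\Pi(t)-Q(t)\|. \tag{4}
$$

The norm is the largest error in the outcome probability over all input states. Nothing is required inside the window.

Fix a tolerance $0<\delta<\frac12$. We say that *jump time $\tau$ is attainable with readout time $T$* if $\mathcal E(T,\tau/2,L)\le\delta\sqrt p$ for every $L$. For a projective readout with this accuracy, $\sqrt P$ lies within $\delta\sqrt p$ of $0$ before the window and of $\sqrt p$ after it.

Finally, let $\Theta(\gamma)$ be the infimum of $T+\tau$ over attainable pairs. Let $\Theta_{\rm pr}(\gamma)\ge\Theta(\gamma)$ be the same infimum for projective readouts.

## III. The ideal step and the available readouts

### A. The step as a mixture of Gaussians

**Lemma 1.** For $t\ne0$ we have $Q=\frac12(1+\mathbf n\cdot\boldsymbol\sigma)$, where

$$
\mathbf n(t)=\int_0^\infty\Big(\frac{g}{1+u^2},\ \frac{gu}{1+u^2},\ t\Big)e^{-ut^2}w(u)\,du,
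\qquad w(u)=\frac{e^{-g^2\arctan u}}{\sqrt{\pi u}}. \tag{5}
$$

Moreover $n_1>0$, $|n_3|\ge\sqrt p$ and $|\dot{\mathbf n}|\le3g$.

This is a proper-time representation of the kind familiar for a constant electric field [15]. We claim no novelty for it, but include the short verification.

*Proof.* The Bloch equations are

$$
\dot n_1=-2tn_2,\qquad \dot n_2=2tn_1-2gn_3,\qquad \dot n_3=2gn_2 .
$$

The first two follow by differentiating Eq. (5). For the third, integration by parts gives

$$
\dot n_3=\int_0^\infty[w-2(uw)']e^{-ut^2}du,\qquad w-2(uw)'=\frac{2g^2uw}{1+u^2}.
$$

The substitution $u=v/t^2$ gives

$$
n_3={\rm sgn}(t)\int_0^\infty e^{-v-g^2\arctan(v/t^2)}\frac{dv}{\sqrt{\pi v}} .
$$

Thus $|n_3|\ge\sqrt p$, and $n_3\to\pm1$ as $t\to\pm\infty$. Also $n_1,n_2=O(g/|t|)$. The Bloch equations preserve distances between solutions, so these limits identify $Q_{\rm in}$ and $Q_{\rm out}$. Only $n_3$ jumps at $t=0$, and it jumps by $2\sqrt p$.

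Since $|t|\int_0^\infty e^{-ut^2}w\,du\le1$, differentiation of Eq. (5) gives $|\dot n_1|\le g$ and $|\dot n_2|\le2g$. Together with $|\dot n_3|\le2g$, this proves the last bound. ∎

### B. Construction of readouts

We use three classical facts. "Type $\Omega$" means entire of exponential type at most $\Omega$.

- **Bernstein's inequality** [16]. If $f$ has type $\Omega$ and $|f|\le1$ on $\mathbb R$, then $|f^{(k)}|\le\Omega^k$ on $\mathbb R$.
- **Approximation in a strip** [16]. If $f$ is analytic with $|f|\le1$ in $|{\rm Im}\,t|<d$, then some function of type $\Omega$ lies within $Ce^{-\Omega d}$ of $f$ on $\mathbb R$. The constant $C$ is absolute.
- **Fejér–Riesz factorization** [17]. A positive semidefinite matrix Laurent polynomial of degree $N$ on $|\zeta|=1$ equals $X^\dagger X$ there, with $X(\zeta)$ a matrix polynomial of degree at most $N$.

The next lemma adapts the factorization used for lossless filters, Shinnar–Le Roux pulses and quantum signal processing [18].

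**Lemma 2.** Let $L<\infty$.

(a) Suppose that the $2\times2$ matrix function $\Pi_0$ has type $\Omega$ and $0\le\Pi_0\le1$ on $\mathbb R$. For any $T>\Omega/2$, readouts of duration at most $T$ with one auxiliary qubit approximate $\Pi_0$ arbitrarily well, uniformly on $[-L,L]$.

(b) Suppose that the scalar function $A$ has type $\Omega$ and $|A|\le1$ on $\mathbb R$. Suppose also that $|A-e^{i\vartheta(t)/2}|\le\eta$ on a subset of $[-L,L]$, with $\vartheta$ real and $0<\eta\le1$. For any $T>\Omega$, a pulse sequence of duration at most $T$ implements $e^{i\vartheta(t)\sigma_3/2}$ on that subset, up to a phase and an error $O(\sqrt\eta)$. No auxiliary system is needed.

*Proof.* Write ${\rm sinc}\,s=\sin s/s$, and replace $\Pi_0$ by

$$
\Pi_\Lambda(t)=\sum_{j\in\mathbb Z}{\rm sinc}^2\big(\pi(t/\Lambda+j)\big)\,\Pi_0(t+j\Lambda).
$$

The weights sum to one. Hence $0\le\Pi_\Lambda\le1$, and $\Pi_\Lambda\to\Pi_0$ uniformly on $[-L,L]$ as $\Lambda\to\infty$. By the Paley–Wiener theorem, $\Pi_\Lambda$ is a Laurent polynomial in $\zeta=e^{2\pi it/\Lambda}$, of degree $N$ with $2\pi N/\Lambda\le\Omega+2\pi/\Lambda$.

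Factor $\Pi_\Lambda=X_1^\dagger X_1$ and $1-\Pi_\Lambda=X_2^\dagger X_2$. Stacking $X_1$ above $X_2$ gives a $4\times2$ polynomial $Y=\sum_{j=0}^NY_j\zeta^j$ with $Y^\dagger Y=1$ on the circle.

Discard vanishing leading coefficients and overall powers of $\zeta$. If $N>0$ remains, the coefficient of $\zeta^N$ in $Y^\dagger Y$ gives $Y_0^\dagger Y_N=0$. There is therefore an orthogonal projector $S$ of rank two with $SY_N=Y_N$ and $SY_0=0$. Consequently

$$
Y=(1-S+\zeta S)\,Y',\qquad Y'=(1-S)Y+\zeta^{-1}SY,
$$

where $Y'$ is a polynomial isometry of lower degree.

Up to a phase and fixed pulses, the factor $1-S+\zeta S$ is free evolution under $t\sigma_3\otimes1$ for a time $\pi/\Lambda$. Iteration realizes $Y$ in a time at most $\Omega/2+\pi/\Lambda$. Measuring the upper block proves (a).

For (b), periodize $A$ in the same way. Choose a Laurent polynomial $B$ of degree at most $N$ with $|A_\Lambda|^2+|B|^2=1$. Then

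$$
\zeta^N\begin{pmatrix}A_\Lambda&-\bar B\\ B&\bar A_\Lambda\end{pmatrix}
$$

is a unitary polynomial of degree at most $2N$. The same reduction, now with $S$ of rank one, realizes it in a time at most $\Omega+2\pi/\Lambda$. On the given subset $|B|=O(\sqrt\eta)$ for large $\Lambda$. ∎

## IV. Results

### A. The shortest jump time at a given readout time

For $x,y>0$, define

$$
\phi(u)=\frac{x^2}{u}+y^2u+\arctan u,\qquad J(x,y)=\min_{u>0}\phi(u). \tag{6}
$$

The function $J$ is continuous and strictly increasing in each argument, and $J>2xy$.

**Theorem 1.** Fix $x,y>0$. Let $\gamma\to0$, with $L/T_{\rm K}\to\infty$ at any rate. Then

$$
\mathcal E(xT_{\rm K},\,yT_{\rm K},\,L)=\exp\Big[-\frac{J(x,y)+o(1)}{\gamma}\Big]. \tag{7}
$$

The upper bound is uniform in $L$.

Since $\sqrt p=e^{-\pi/2\gamma}$, slow transitions can be resolved when $J>\pi/2$ and cannot be resolved when $J<\pi/2$. Solving $\phi=\pi/2$ and $\phi'=0$ with $u=\cot\theta$ gives the boundary:

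$$
\boxed{\ \frac{T^2}{T_{\rm K}^2}=\frac{\theta+\sin\theta\cos\theta}{2\tan\theta},\qquad
\frac{\tau^2}{T_{\rm K}^2}=2\tan\theta\,(\theta-\sin\theta\cos\theta),\qquad 0<\theta<\frac\pi2.\ } \tag{8}
$$

For short readouts this becomes $T\tau\simeq\frac\pi2T_{\rm K}^2$. As $T$ approaches $T_{\rm K}$ from below, $\tau\simeq2\sqrt3\,(T_{\rm K}-T)$. For $T\ge T_{\rm K}$, the jump time can be any fixed fraction of $T_{\rm K}$.

The theorem also constrains the ordinary survival curve. For $x<1$, the minimum in Eq. (6) at $y=0$ lies at $u=x/\sqrt{1-x^2}$. Let $y\to0$ in Eq. (7), and use $\|\Pi-Q\|\le\sqrt P+\sqrt p$. Every projective readout of duration $xT_{\rm K}$ then satisfies

$$
\sup_tP(t)\ge\exp\Big[-\frac2\gamma\Big(\arcsin x+x\sqrt{1-x^2}+o(1)\Big)\Big]. \tag{9}
$$

The right side exceeds $p$ by an exponentially large factor. A basis in which $P$ stays of order $p$, such as Berry's, therefore needs a readout time of at least $(1-o(1))T_{\rm K}$. Berry's step itself lasts only about $\sqrt\gamma\,T_{\rm K}$.

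The proof uses the variable $z$ defined by $t^2=a^2+z^2$, which maps the exterior of the window to real $z$. The identity $2({\rm Im}\sqrt s)^2=|s|-{\rm Re}\,s$ gives

$$
|{\rm Im}\,t|\le|{\rm Im}\,z|\le|{\rm Im}\,t|+a. \tag{10}
$$

Approximating a mixture of Gaussians one Gaussian at a time is a known device [19].

*Proof of the lower bound.* Take any readout, with error $E$ on $a\le|t|\le L$. Put $\Omega=2T$ and

$$
\mu(z)=\tfrac12[m_1(t)+m_1(-t)],\qquad f(z)=n_1(t).
$$

By Eqs. (2) and (10), $\mu$ is even and entire, with $|\mu(z)|\le2e^{\Omega|{\rm Im}\,z|}$. For real $z$ we have $|f-\mu|\le2$. For $|z|\le Z=\sqrt{L^2-a^2}$ we have $|f-\mu|\le2E$.

For $b>0$ and an integer $N\ge1$, use the test function

$$
k(z)=\cos[(\Omega+b)z]\ {\rm sinc}^{2N}(bz/2N).
$$

Closing the contour for $e^{i(\Omega+b)z}$ in the upper half-plane gives $\int\mu k\,dz=0$.

The second factor of $k$ is the characteristic function of a symmetric distribution on $[-b,b]$. Thus $k$ is an average of $\cos\omega z$ over frequencies $\Omega\le\omega\le\Omega+2b$, and

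$$
\int_{\mathbb R}e^{-uz^2}k(z)\,dz\ge\sqrt{\pi/u}\;e^{-(\Omega+2b)^2/4u}.
$$

The weight of $n_1$ in Eq. (5) is positive. Hence $\int fk\,dz\ge\Phi_a(\Omega+2b)$, where

$$
\Phi_a(\omega)=\int_0^\infty\frac{g\,du}{u(1+u^2)}\exp\Big[-\frac{\omega^2}{4u}-a^2u-g^2\arctan u\Big]. \tag{11}
$$

On the other hand,

$$
\int_{\mathbb R}|k|\,dz\le\frac{2\pi N}b,\qquad \int_{|z|>Z}|k|\,dz\le\frac{4N}b\Big(\frac{2N}{bZ}\Big)^{2N-1}.
$$

Estimating $\int(f-\mu)k\,dz$ from above now yields, for every $\gamma$,

$$
\mathcal E(T,a,L)\ge\frac{b}{4\pi N}\,\Phi_a(2T+2b)-\Big(\frac{2N}{bZ}\Big)^{2N-1}. \tag{12}
$$

Take $T=xg$, $a=yg$, $b=\epsilon g$ and $N=\lceil\epsilon g^2\rceil$. Since $Z/g\to\infty$, the last term is eventually smaller than $e^{-cg^2}$ for every fixed $c$. Restricting Eq. (11) to a neighborhood of a minimizer shows that the first term is at least $e^{-g^2[J(x+\epsilon,y)+o(1)]}$. Let $\epsilon\to0$. ∎

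*Proof of the upper bound.* Put $\Omega=2xg$, $a=yg$ and $J=J(x,y)$, and assume $g\ge1$. Constants below depend only on $x$ and $y$. Split each Gaussian as $e^{-uz^2}=G_u(z)+R_u(z)$, where

$$
G_u(z)=\int_0^\Omega\frac{e^{-\omega^2/4u}}{\sqrt{\pi u}}\cos\omega z\,d\omega,\qquad
R_u(z)=\int_\Omega^\infty\frac{e^{-\omega^2/4u}}{\sqrt{\pi u}}\cos\omega z\,d\omega .
$$

Define $\mathbf m^0(t)$ by replacing $e^{-ut^2}$ with $e^{-ua^2}G_u(z)$ in Eq. (5). The function $G_u$ is even and obeys $|G_u|\le e^{\Omega|{\rm Im}\,z|}$. By Eq. (10), $\mathbf m^0$ has type $\Omega$ in $t$.

*Outside the window*, $z$ is real. The inequality ${\rm erfc}\,s\le e^{-s^2}$ for $s\ge0$, and an integration by parts, give

$$
|R_u|\le e^{-\Omega^2/4u},\qquad |zR_u|\le\frac{2}{\sqrt{\pi u}}\,e^{-\Omega^2/4u}.
$$

Using $|t|\le a+|z|$, we obtain

$$
|\mathbf m^0-\mathbf n|\le\int_0^\infty\Big(2g+a+\frac2{\sqrt{\pi u}}\Big)\frac{e^{-g^2\phi(u)}}{\sqrt{\pi u}}\,du\le Cg\,e^{-g^2J}.
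$$

The last step uses $g^2\phi\ge(g^2-1)J+\phi$.

*Inside the window*, write $z=iv$ with $0<v<a$, and put $u_0=\Omega/2v$. For $u\le u_0$, completing the square gives $0\le R_u(iv)\le e^{\Omega v-\Omega^2/4u}$. These values of $u$ contribute at most $Cg\,e^{\Omega v-g^2J}$ to the error.

For $u>u_0$, use $0\le R_u(iv)\le e^{uv^2}$. Their contribution is bounded by the tail $u>u_0$ of Eq. (5), which is at most

$$
Cg\,e^{-u_0t^2-g^2\arctan u_0}=Cg\,e^{\Omega v-g^2\phi(u_0)}\le Cg\,e^{\Omega v-g^2J}.
$$

For the third component we used $|t|\int_{u_0}^\infty e^{-ut^2}(\pi u)^{-1/2}du\le e^{-u_0t^2}$.

With $\eta=C'g\,e^{-g^2J}$, we have shown that

$$
|\mathbf m^0-\mathbf n|\le\begin{cases}\eta,&|t|\ge a,\\ \eta\cosh\Omega v,&0<|t|<a.\end{cases} \tag{13}
$$

*It remains to enforce $|\mathbf m|\le1$.* Inside the window,

$$
n_1(t)\ge\frac g2\int_0^1\frac{e^{-u(a^2+g^2)}}{\sqrt{\pi u}}\,du\ge c_0>0 .
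$$

Set $K=2/c_0$, let $\mathbf e_1=(1,0,0)$, and define

$$
\mathbf m=\frac{\mathbf m^0-K\eta\cos(\Omega z)\,\mathbf e_1}{1+(1+K)\eta}.
$$

This function still has type $\Omega$. Inside the window, $s=\eta\cosh\Omega v\le\eta\,e^{2xyg^2}$ tends to zero uniformly, because $J>2xy$. For large $g$, the numerator there has length at most

$$
|\mathbf n-Ks\,\mathbf e_1|+s\le1-Kc_0s+\tfrac12K^2s^2+s\le1 .
$$

Outside the window, the numerator lies within $(1+K)\eta$ of $\mathbf n$. Therefore $|\mathbf m|\le1$ on $\mathbb R$, and $|\mathbf m-\mathbf n|\le2(1+K)\eta$ for $|t|\ge a$.

Lemma 2(a), applied to $\Pi_0=\frac12(1+\mathbf m\cdot\boldsymbol\sigma)$, supplies readouts for every $L$ and every duration above $xg$. Applying this construction with $x'<x$ and letting $x'\to x$ completes the proof. ∎

### B. A basis-independent tunneling time

**Theorem 2.** For each $0<\delta<\frac12$ there are constants $c,C>0$ such that, for all $\gamma>0$,

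$$
c\max\big(T_{\rm K},\sqrt{\hbar/\alpha}\big)\le\Theta\le\Theta_{\rm pr}\le C\max\big(T_{\rm K},\sqrt{\hbar/\alpha}\big). \tag{14}
$$

For slow sweeps, independently of $\delta$,

$$
\lim_{\gamma\to0}\frac{\Theta}{T_{\rm K}}=1,\qquad \limsup_{\gamma\to0}\frac{\Theta_{\rm pr}}{T_{\rm K}}\le20. \tag{15}
$$

*Proof.* We treat large $g$ first, and then bounded $g$.

*The limit of $\Theta$.* Since ${\rm arccot}\,u<1/u$, we have $J(1,y)>\pi/2$ for every $y>0$. Theorem 1 gives $\limsup\Theta/g\le1+2y$, and $y$ is arbitrary.

Conversely, $J(1-y,y)<\pi/2$ for $0<y<1$. For $y<2/3$, take $u=y^{-1/2}$ and use

$$
\frac{(1-y)^2}{u}+y^2u=\sqrt y\,(1-y+y^2)<\sqrt y\,(1-y/3)\le{\rm arccot}\,u .
$$

For $y\ge2/3$, take $u=1/2$. The left side is then at most $13/18<\pi/4$.

Suppose that attainable pairs had $T+a\le(1-\epsilon)g$ along a sequence $g\to\infty$. On a subsequence, some fixed $y\in(0,1)$ would satisfy $a\le yg$ and $T\le(1-y)g$. The error $\mathcal E$ is nonincreasing in $T$ and $a$, so this contradicts Theorem 1 with $L=g^2$. Hence $\Theta/g\to1$.

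*Projective readouts for large $g$.* Write the direction of a Bloch vector as

$$
(\cos\vartheta_2\cos\vartheta_1,\ \sin\vartheta_2,\ \cos\vartheta_2\sin\vartheta_1).
$$

A rotation through $\vartheta_1$ about axis 2, followed by one through $\vartheta_2$ about axis 3, with suitable signs, takes it to $\mathbf e_1$. Fixed pulses change the axis of a rotation. By Lemma 2(b), it therefore suffices to approximate $e^{i\vartheta_1/2}$ and $e^{i\vartheta_2/2}$ and then measure $\sigma_1$.

Let $\boldsymbol\nu(t)$ be the integral (5) restricted to $0<u<1$. It is entire, and $|\boldsymbol\nu-\mathbf n|\le\sqrt3\,e^{-4g^2}$ for real $|t|\ge2g$. With $t=gs$ and $u=v/g^2$,

$$
\boldsymbol\nu=\int_0^{g^2}\Big(\frac1{1+u^2},\frac u{1+u^2},s\Big)e^{-vs^2-g^2\arctan u}\frac{dv}{\sqrt{\pi v}}
=\frac{(1,0,s)}{\sqrt{1+s^2}}+O(g^{-2}), \tag{16}
$$

uniformly in $|{\rm Im}\,s|\le\frac12$.

To see this, note that $\arctan u\ge\pi u/4$ and $0\le u-\arctan u\le u^3/3$ on $[0,1]$. The integrand therefore differs from $(1,0,s)e^{-v(1+s^2)}/\sqrt{\pi v}$ by at most

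$$
Cg^{-2}(1+|s|)(v+v^3)\,v^{-1/2}e^{-v[({\rm Re}\,s)^2+1/2]} .
$$

This also bounds the omitted range $v>g^2$, and its integral is $O(g^{-2})$ uniformly in the strip.

By Eq. (16), $\nu_1^2+\nu_3^2=1+O(g^{-2})$ and $\nu_2=O(g^{-2})$ in the strip. Also $\nu_1\pm i\nu_3$ are bounded away from zero and infinity there. The angles of $\boldsymbol\nu$ satisfy

$$
e^{i\vartheta_1}=\frac{\nu_1+i\nu_3}{\sqrt{\nu_1^2+\nu_3^2}},\qquad \tan\vartheta_2=\frac{\nu_2}{\sqrt{\nu_1^2+\nu_3^2}} .
$$

Hence both $e^{i\vartheta_j/2}$ are analytic and uniformly bounded in $|{\rm Im}\,t|<g/2$. They have approximants of type $8g$ with error $O(e^{-4g^2})$, which we rescale to have modulus at most one on $\mathbb R$.

Lemma 2(b) now gives projective readouts of any duration above $16g$. Their error on $2g\le|t|\le L$ is $O(e^{-2g^2})=o(\sqrt p)$. Adding $\tau=4g$ proves Eq. (15). It also proves Eq. (14) for all $g$ above some $g_0$.

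*Lower bound for $g\le g_0$.* In the Heisenberg picture of the sweep, $Q_{\rm in}$ and $Q_{\rm out}$ are constant and a distance $\sqrt p$ apart. By Eq. (2), the measured operator moves in that picture with speed at most

$$
\|\dot\Pi\|+\|[H,\Pi-\tfrac12]\|\le T+g+|t| .
$$

Integration over the window shows that every attainable pair obeys

$$
(1-2\delta)\sqrt p\le2a(T+g)+a^2 .
$$

This bounds $T+2a$ below by a positive constant.

*Upper bound for $g\le g_0$.* Use the angles of $\mathbf n$ itself, with $|\vartheta_j|<\pi/2$. Lemma 1 gives $\cos\vartheta_2\ge\sqrt p$. Both angles are therefore Lipschitz on each half-line, with constant at most $3g_0e^{\pi g_0^2/2}$.

Convolve $e^{i\vartheta_j/2}$ with the Fejér kernel $(\Omega/2\pi)\,{\rm sinc}^2(\Omega t/2)$. The results have type $\Omega$ and modulus at most one on $\mathbb R$. As $\Omega\to\infty$ they converge to $e^{i\vartheta_j/2}$, uniformly in $|t|\ge1$ and $g\le g_0$. By Lemma 2(b), the jump time $\tau=2$ is attainable with a readout time depending only on $g_0$ and $\delta$. ∎

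### C. Readouts adjusted to the stop time

If the detuning were known exactly, one tailored pulse could measure any basis. A readout tuned to the crossing might instead be required to work only over a small spread of quasimomenta or timing errors. This gains at most a logarithm.

**Theorem 3.** Fix $K>0$ and $0<\lambda\le1$. Suppose that readouts of duration $T$ satisfy $\|\Pi(t)-Q(t)\|\le K\sqrt p$ for $0<|t|\le\lambda T_{\rm K}$. Then

$$
\liminf_{\gamma\to0}\frac T{T_{\rm K}}\ge\frac{\pi}{4e}\,\frac{\sin\lambda}{\lambda\,\ln(e/\sin\lambda)} . \tag{17}
$$

*Proof.* Choose $\beta>0$ with $2\beta\ln(e/\sin\lambda)<\pi/2$. Put $\ell=\lceil\beta g^2\rceil$ and $h=\lambda g/\ell$. Let $D$ denote the central difference of order $2\ell$ and step $h$ at $t=0$. Its nodes lie in $|t|\le\lambda g$.

Equations (5) and (11) give $n_1(t)=\pi^{-1}\int_0^\infty\Phi_0(\omega)\cos\omega t\,d\omega$. Hence

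$$
|Dn_1|=\frac1\pi\int_0^\infty\Phi_0(\omega)\Big(2\sin\frac{\omega h}2\Big)^{2\ell}d\omega
\ge\Big(\frac{2\sin\lambda}{e}\Big)^{2\ell}e^{-o(\ell)} .
$$

For the inequality, restrict to $2\ell/g\le\omega\le(2\ell+1)/g$. There $\Phi_0\ge e^{-2\ell-o(\ell)}$, as follows from $\arctan u\le u$ by taking $u$ near $\beta$ in Eq. (11).

The hypothesis, extended to $t=0$ by continuity of $n_1$, gives $|D(m_1-n_1)|\le2K4^\ell\sqrt p$. By the choice of $\beta$, this is negligible compared with $|Dn_1|$.

Bernstein's inequality gives $|Dm_1|\le(2Th)^{2\ell}$. Therefore $Th\ge(1-o(1))\sin\lambda/e$. Letting $\beta$ increase to its allowed supremum proves Eq. (17). ∎

## V. Conclusions

The dependence of the jump time on the basis, observed for two bases in Ref. [3], is limited by the time needed to measure in that basis. For slow sweeps, Eq. (8) is the exact limit over all readouts of Sec. II B. At every sweep rate, the minimal sum of the two times defines a tunneling time that refers to no basis and obeys Eq. (14).

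The Keldysh threshold has a geometric meaning. In a time $T_{\rm K}$ the two momentum classes separate by $2v_{\rm rec}T_{\rm K}=\Delta E/F$, the spatial width of the tilted gap.

This form survives if the readout moves atoms into finitely many further momentum classes. The operator $\sigma_3$ is then replaced by one with spectrum in an interval of some length $2r$. Equation (2), and hence all our lower bounds, hold with $rT$ in place of $T$. Such a readout may be faster, but it must still be able to separate the atoms by the width of the gap.

Several limitations remain.

- The sweep is described by the two-state model, and the constructions use ideal pulses. Detection records a fixed outcome and does not resolve the quasimomentum.
- The readouts that attain Eq. (8) use one auxiliary qubit. For projective readouts all lower bounds hold, but we determine the slow-limit constant of $\Theta_{\rm pr}$ only to lie between 1 and 20.
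- For a nonprojective readout, an error $\delta\sqrt p$ need not resolve a population as small as $p$. Replacing $\Pi_0$ by $\Pi_0^2$ in Lemma 2(a) remedies this at twice the readout time. A lower-level input $\psi$ then gives the signal $\|\Pi_0\psi\|^2$, which follows the step from $0$ to $p$ within $O(\delta p)$.
- The data of Ref. [3] have $\gamma$ of order one or larger. Equations (12) and (14) apply there, whereas a test of Eq. (8) requires slower sweeps.
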